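\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,microtype}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\zo}{\{0,1\}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\TInf}{\mathbf{I}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\optavg}{\mathrm{opt}^{\mathrm{avg}}}
\newcommand{\off}{\mathrm{off}}
\newcommand{\infl}{\mathrm{infl}}
\newcommand{\bias}{\mathrm{bias}}
\newcommand{\Gate}{\mathrm{Gate}}
\newcommand{\Tribes}{\mathrm{Tribes}}
\newcommand{\view}{\mathcal{V}}
\newcommand{\unif}{\mathsf{u}}

\title{The Price of Missing Price Tags:\\ A Polynomial Separation for Unpriced Information}
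\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nadimpalli, Qiao, and Rubinfeld recently studied how to evaluate a Boolean function $f$ on a uniformly random input when each of its $n$ variables has an \emph{unknown} price. At constant error, they showed that not knowing the prices can raise the expected cost by a factor of $\Omega(\log n)$, and that the factor is never much more than the total influence $\TInf[f]$. These two bounds can be exponentially far apart.

We show that the overhead is polynomial. For every $\delta>0$ we construct functions on which every strategy with error $0.49$ loses a factor that is both $n^{\Omega(1)}$ and $\Omega(\TInf[f]^{1-\delta})$. The linear dependence on total influence is therefore essentially optimal even when the influence is polynomially large, and even for computationally unbounded strategies that know the distribution of the prices. We also prove a $2^{\Omega(\sqrt{\log n})}$ lower bound for AND-OR trees with independent prices, and an $O(\sqrt n)$ upper bound for all functions. Our main construction is a recursion in which the input itself decides whether an instance is cheap or expensive.
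\end{abstract}

\section{Introduction}

Someone who buys information in order to make a decision often has many routes to the same answer, and the prices determine which route is best. When the prices are not posted, finding the cheap route has a cost of its own. This paper shows that this cost can exceed the cost of the information by a polynomial factor.

\paragraph{Background: Priced and Unpriced Information.}
In the priced query model of Charikar et al.~\cite{CFGKRS}, an algorithm evaluates a known function $f:\zo^n\to\zo$ and pays $c_i$ to read the bit $x_i$. Nadimpalli, Qiao, and Rubinfeld~\cite{NQR} consider an \emph{online} version on uniformly random inputs. There the algorithm does not know the costs. It invests in the variables gradually, and sees $x_i$ when its investment in $x_i$ reaches $c_i$. It is compared with the best \emph{offline} algorithm, which knows the costs.

For constant error, \cite{NQR} prove an $\Omega(\log n)$ lower bound on the competitive ratio, using the $\Tribes$ function. They also give an algorithm whose ratio is the total influence of $f$, up to logarithmic factors. The bounds nearly agree on $\Tribes$, whose total influence is $\Theta(\log n)$. In general, however, the total influence can be as large as $n$.

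\paragraph{This Work: The Price of Unknown Costs.}
These results leave open whether a polylogarithmic ratio is achievable for every function. If it were, the dependence on influence would be a feature of one greedy rule, and knowing the costs would be of little value. We ask:
\begin{center}
How much is it worth to know the prices?
\end{center}
We show that it can be worth a polynomial factor, and that total influence is the right parameter for measuring the loss.

\subsection{Our Results}

Table~\ref{tab:results} compares our bounds with the previous ones.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{@{}llll@{}}
\toprule
Functions & Bound & From~\cite{NQR} & This work\\
\midrule
General (Theorem~\ref{thm:main-informal}) & lower & $\Omega(\log n)$ & $n^{\Omega(1)}$ and $\Omega(\TInf[f]^{1-\delta})$ at once\\
AND-OR trees (Theorem~\ref{thm:trees-informal}) & lower & $\Omega(\log n)$ & $2^{\Omega(\sqrt{\log n})}$\\
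\midrule
General (Theorem~\ref{thm:upper-informal}) & upper & $\widetilde O(n)$ & $O(\sqrt n)$\\
Monotone (Theorem~\ref{thm:upper-informal}) & upper & $\widetilde O(\sqrt n)$ & $O(n^{1/3})$\\
\bottomrule
\end{tabular}
\caption{Competitive ratios against $\optavg_0$ at constant error. The earlier upper bounds come from the largest possible total influence in each class.}
\label{tab:results}
\end{table}

\subsubsection{Problem Setup}

The input is uniform on $\zo^n$, and an algorithm has error $\eps$ if it is wrong with probability at most $\eps$. We write $\optavg_\eps$ for the least expected cost of an offline algorithm with error $\eps$. The \emph{competitive ratio} of an online algorithm is the worst case, over cost vectors, of its expected cost divided by $\optavg_0$. Since $\optavg_\eps\le\optavg_0$, our lower bounds also hold against $\optavg_\eps$. The \emph{total influence} of $f$ is $\TInf[f]=\sum_i\Pr[f(x)\ne f(x^{\oplus i})]$, where $x^{\oplus i}$ is $x$ with bit $i$ flipped.

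\subsubsection{A Polynomial Separation}

\begin{theorem}[Informal version of Theorem~\ref{thm:main}]\label{thm:main-informal}
For every $\delta\in(0,1)$ there is an $\alpha>0$ such that the following holds for all large $n$. There is a function $f:\zo^n\to\zo$ on which every online algorithm with error $0.49$ has competitive ratio
\[
\Omega\big(\max\{n^{\alpha},\ \TInf[f]^{1-\delta}\}\big).
\]
\end{theorem}

Investing equally in all unrevealed variables gives ratio $O(n)$, so the optimal ratio for general functions is $n^{\Theta(1)}$. Applying the theorem with $\delta/2$ also shows that no algorithm has ratio $\TInf[f]^{1-\delta}\cdot n^{o(1)}$ on all functions. Thus the exponent of $\TInf[f]$ in the main algorithm of~\cite{NQR} cannot be lowered, even at the expense of an arbitrary subpolynomial factor in $n$.

The lower bound is information-theoretic. It holds when the costs come from a distribution known to the algorithm, and it remains polynomial for error as large as $1/2-n^{-\alpha/2}$.

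\subsubsection{AND-OR Trees and Upper Bounds}

The authors of~\cite{NQR} ask what can be achieved for structured classes, such as monotone functions and AND-OR trees, and when a prior on the costs is available. A simpler construction shows that even these assumptions together do not give a polylogarithmic ratio.

\begin{theorem}[Informal version of Theorem~\ref{thm:trees}]\label{thm:trees-informal}
There are monotone read-once AND-OR formulas on which every online algorithm with error $0.49$ has competitive ratio $2^{\Omega(\sqrt{\log n})}$. This holds even if the costs are independent and their distributions are known.
\end{theorem}

Finally, a short argument shows that the exponent $\alpha$ in Theorem~\ref{thm:main-informal} cannot exceed $1/2$.

\begin{theorem}[Informal version of Theorem~\ref{thm:upper}]\label{thm:upper-informal}
Every function has an online strategy with error $\eps$ and competitive ratio $O(\sqrt{n/\eps})$. For monotone functions the ratio is $O((n/\eps^2)^{1/3})$.
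\end{theorem}

Unlike the main algorithm of~\cite{NQR}, this strategy is not claimed to be efficient or to compete with $\optavg_\eps$.

\subsection{Related Work}

\paragraph{Unknown Costs.}
The closest work is~\cite{NQR}. Besides the $\Tribes$ bound, it contains two polynomial lower bounds of a different kind. The first is for zero-error algorithms computing AND, a function that is trivial once error $2^{-n}$ is allowed. The second is for one particular algorithm. To our knowledge, $\Omega(\log n)$ was the best lower bound against all constant-error algorithms.

Earlier, Cicalese and Laber~\cite{CL} studied unknown costs with preemption, for exact evaluation on worst-case inputs and with the cheapest certificate as the benchmark. Theorem~\ref{thm:upper-informal} combines an average-case form of their linear programming approach with the revealment bounds of Benjamini, Schramm, and Wilson~\cite{BSW}.

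\paragraph{Known Costs.}
With known costs, minimizing the expected cost is the stochastic Boolean function evaluation problem~\cite{DHK}. Blanc, Lange, and Tan~\cite{BLT} gave an efficient strategy with approximation ratio $\TInf[f]/\eps^2$. In that setting an unbounded algorithm has ratio $1$, whereas Theorem~\ref{thm:main-informal} shows that online the influence factor persists for unbounded algorithms. Other work measures the loss from non-adaptivity~\cite{HKLW} or from not knowing the input distribution~\cite{HKS}.

\paragraph{Techniques.}
Our basic gate is a variant of $\Tribes$~\cite{BL}, and hiding a cheap member in each tribe is the idea behind the lower bound of~\cite{NQR}. Using the outputs of hard functions as addresses is familiar from cheat sheets~\cite{ABK}. We measure an algorithm's progress by the separation distance of Aldous and Diaconis~\cite{AD}. Lemma~\ref{lem:nor} is similar in spirit to Jayram's subadditivity inequality for Hellinger distance~\cite{Jayram}. The proofs of both lower bounds are self-contained.

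\subsection{Discussion}

Our proof gives a very small exponent $\alpha$, and we do not determine the optimal one. Two questions stand out.
\begin{itemize}
\item \textbf{The Exponent.} The optimal exponent for general functions lies in $(0,1/2]$. What is its value?
\item \textbf{Structured Instances.} The functions in Theorem~\ref{thm:main-informal} are not monotone, and their costs are correlated. Is there a polynomial lower bound for monotone functions, or for independent costs?
\end{itemize}

\subsection{Organization}

Section~\ref{sec:overview} outlines the proofs, and Section~\ref{sec:prelims} fixes the model. We prove Theorem~\ref{thm:trees-informal} as a warmup in Section~\ref{sec:trees}, Theorem~\ref{thm:main-informal} in Section~\ref{sec:main}, and Theorem~\ref{thm:upper-informal} in Section~\ref{sec:upper}. These three sections can be read independently.

\section{Technical Overview}\label{sec:overview}

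Suppose that one in every $k$ members of a tribe is cheap. An offline algorithm goes directly to a cheap member, while an online algorithm must try about $k$ of them. We would like to multiply this gain by replacing each variable with a hard instance, scaled to be either cheap or expensive. The obstacle is that a large instance gives away its scale: a small investment in a few of its variables shows whether it is cheap. We need instances whose \emph{price} is as hard to learn as their \emph{value}.

\paragraph{Hiding a Price Behind a Rare Event.}
Let $g$ have online cost $1$ and offline cost $1/R$, and let $g$ be true with probability at most $1/R$. Consider $g\wedge y$, where $y$ costs either $1$ or much more. For an online algorithm, checking the price of $y$ costs as much as evaluating $g$. An offline algorithm knows the price and reads $y$ only when $g=1$. This lets us double the gap, but the rarity of $g$ multiplies the size by $\mathrm{poly}(R)$. Iterating gives gap $R$ on $R^{O(\log R)}$ variables, which is Theorem~\ref{thm:trees-informal}. For a polynomial bound, each doubling of the gap may increase the size only by a constant factor.

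\paragraph{Letting the Input Decide the Price.}
We use a tree in which each node near the top has two \emph{pointers}, and each pointer selects one of two children. Each pointer is the output of a smaller hard instance. The leaves hold blocks of variables, and a few random leaves are discounted. The discount rate is chosen so that, with probability about $1/k$, the pointers lead from the root to some discounted leaf. The instance will be cheap exactly in this case.

An offline algorithm can test for this event from the bottom up, starting at the discounted leaves. It evaluates a pointer at level $j$ with probability about $2^{-j}/k$. An online algorithm learns little unless it pays for a constant fraction of some level. The factor $2^{-j}$ is what saves space: pointers at level $j$ need a gap of only about $R/2^j$. If gap $r$ needs $r^A$ variables, then level $j$ uses about $4^j(R/2^j)^A$ variables, and for large $A$ the sum is $O(R^A)$.

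\paragraph{Making One Discount Matter.}
About $R$ leaves are reachable, and a discount on any single one must make the whole instance cheap. We get such a function by composing $\Tribes$ with itself. Each choice of a preferred tribe member at every layer gives an evaluation strategy, whose spending is concentrated on a Hamming ball around that choice. An error-correcting code then gives many strategies that spend on nearly disjoint sets of variables. We combine this function with smaller hard instances, so that a gap of $\Omega(R)$ remains when there is no discount.

\paragraph{Composing the Lower Bounds.}
An algorithm can interleave its work and use partial information about many subinstances. To handle this, we make every output a uniformly random string. Our invariant is that the algorithm's expected cost is at least the expected \emph{separation distance} between the output's conditional distribution and the uniform distribution. This invariant passes through a $\Tribes$ gate with no loss, and through the pointer tree with a loss of a factor of $2$.

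\section{Preliminaries}\label{sec:prelims}

Logarithms are base $2$. An \emph{instance} consists of a function of independent uniform variables $x_1,\dots,x_n$ and a finitely supported distribution of positive cost vectors $c$, independent of $x$. The variables are bits, except in Section~\ref{sec:main}, where they may be strings of bits. Different \emph{copies} of an instance have disjoint variables and independent costs. \emph{Scaling} an instance by $\lambda$ multiplies all its costs by $\lambda$.

\begin{definition}[Online strategy]
An online strategy knows the instance, but not $x$ or $c$. Starting from $\theta=0^n$, it repeatedly increases a coordinate of $\theta$, adaptively and with private randomness. Once $\theta_i\ge c_i$, it learns $x_i$ and $c_i$. It halts with probability $1$, and its cost is the final value of $\sum_i\theta_i$. Its \emph{view} $\view$ consists of its randomness and everything it has observed by the time it halts.
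\end{definition}

Such a strategy can simulate any algorithm in the model of~\cite{NQR}, where all increments have a fixed size $\beta$. Our upper bound uses only that more restrictive model.

Unless stated otherwise, expectations and error probabilities are over $x$, $c$, and the strategy's randomness. For an instance $U$, let $\off(U)$ be the infimum of the expected costs of strategies that know $c$ and always determine the output. For a Boolean function $f$, this is $\E_c[\optavg_0(f,c)]$. Our lower bounds have the form $\E[\cost]\ge\lambda\cdot\off(f)$, which implies a ratio of at least $\lambda$ on some fixed cost vector. They are invariant under scaling, so allowing an additive term such as $\beta n$ does not affect them.

\begin{fact}\label{fact:parts}
Suppose that the variables are split into parts whose values and costs are mutually independent. For any online strategy:
\begin{enumerate}
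\item[(a)] The parts remain independent given $\view$. Each part is conditioned only on its revealed values and costs, and on $c_i>\theta_i$ for its unrevealed variables. In particular, the unrevealed variables remain uniform and independent of the costs.
\item[(b)] The investments in any one part form an online strategy for that part alone.
\end{enumerate}
\end{fact}

\begin{proof}
Fix the private randomness. The pairs $(x,c)$ that produce a given view are exactly those satisfying the listed conditions, and this is a product set. This gives (a). For (b), treat the other parts as private randomness.
\end{proof}

\section{Warmup: A Lower Bound for AND-OR Trees}\label{sec:trees}

\begin{theorem}[Formal version of Theorem~\ref{thm:trees-informal}]\label{thm:trees}
For every integer $t\ge1$ there is a monotone read-once formula $f$ on $2^{O(t^2)}$ variables, with independent costs taking at most two values each, such that the following holds. For every $\gamma\ge2^{-t}$, every online strategy with error $1/2-\gamma$ satisfies
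\[
\E[\cost]\ge\frac{\gamma^2\,2^t}{136}\cdot\off(f).
\]
\end{theorem}

We use negations freely. At the end they can be pushed to the leaves and removed by relabeling the variables. For a formula $g$, write $\mu_g=\Pr[g=1]$ and $q_g=\Pr[g=1\mid\view]$. Let $\psi(z)=(z-1)^2$ for $z\le2$, and $\psi(z)=2z-3$ for $z\ge2$. Checking the two cases shows that, for $q\in[0,1]$ and $\mu\in(0,1]$,
\begin{equation}\label{eq:psi}
(q-\mu)^2\le\mu\,\psi(q/\mu)\qquad\text{and}\qquad q\le\mu\,\big(2+\psi(q/\mu)\big).
\end{equation}
Call $g$ \emph{guarded} if $\E[\psi(q_g/\mu_g)]\le\E[\cost]$ for every online strategy. Fix $m=40$, $\nu=2^{-m}$, and $\kappa=(3/4)^m$. The theorem follows from two lemmas.

\begin{lemma}\label{lem:nor}
Let $F$ be the NOR of copies $h_1,\dots,h_N$ of a formula $h$ with $\mu_h\le1/2$. Every online strategy satisfies $\E[\psi(q_F/\mu_F)]\le68\sum_{e=1}^N\E[(q_{h_e}-\mu_h)^2]$.
\end{lemma}

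\begin{lemma}\label{lem:item}
Let $g$ be guarded and let $\mu=\mu_g$. Let $h=g\wedge y_1\wedge\dots\wedge y_m$, where each new bit $y_i$ independently costs $1$ or $1/(\mu\nu\kappa)$, with probability $1/2$ each. Every online strategy satisfies $\E[(q_h-\mu_h)^2]\le16\mu\nu\kappa\,\E[\cost]$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:trees} assuming Lemmas~\ref{lem:nor} and~\ref{lem:item}]
We build guarded formulas $g_t$ with $\off(g_t)\le2^{-t}$ and $\mu_{g_t}\le2^{-t}$. Let $g_0$ be a single bit of cost $1$. Given $g=g_t$, put $R=2^t$ and $\mu=\mu_g$. Let $g_{t+1}$ be the NOR of
\[
N=\left\lceil\frac{\ln(2R/(\nu\kappa))}{\mu\nu^2}\right\rceil
\]
copies of the formula $h$ from Lemma~\ref{lem:item}, scaled by $1088\mu\nu\kappa$. By the two lemmas and Fact~\ref{fact:parts}(b), $g_{t+1}$ is guarded.

We bound the offline cost before scaling. To evaluate a copy of $h$, first evaluate $g$, and if $g=1$, read the $y_i$ until a zero appears. Begin with the copies in which every $y_i$ costs $1$, and stop at the first true copy. In expectation this examines at most $1/(\mu\nu)$ copies, at an expected cost of at most $1/R+2\mu\le3/R$ each. It finds no true copy with probability
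\[
(1-\mu\nu^2)^N\le\frac{\nu\kappa}{2R}.
\]
In that case, continue with the remaining copies. We again examine at most $1/(\mu\nu)$ of them in expectation, at an expected cost of at most $3/(\nu\kappa)$ each. The total is at most $5/(R\mu\nu)$. After scaling, $\off(g_{t+1})\le5440\kappa/R\le1/(2R)$.

Next, $\mu_{g_{t+1}}=(1-\mu\nu)^N\le1/(2R)$, and $\ln(1/\mu_{g_{t+1}})\le2\mu\nu N=O(t+1)$. So $N=2^{O(t+1)}$ at step $t$, and $g_t$ has $2^{O(t^2)}$ variables.

Finally, let $\mu=\mu_{g_t}$, and let $f$ be the NOR of the least number of copies of $g_t$ for which $\mu_f\le1/2$. Then $|\mu_f-1/2|\le\mu/2\le\gamma/2$ and $\off(f)\le2^{-t}/\mu$. A strategy with error $1/2-\gamma$ has $\E|q_f-1/2|\ge\gamma$. By~\eqref{eq:psi} and Lemma~\ref{lem:nor},
\[
\frac{\gamma^2}{4}\le\E[(q_f-\mu_f)^2]\le\frac12\,\E[\psi(q_f/\mu_f)]\le34\mu\,\E[\cost].\qedhere
\]
\end{proof}

\subsection{Proof of Lemma~\ref{lem:nor}}

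Let $\xi_e=(\mu_h-q_{h_e})/(1-\mu_h)$, $X=\sum_e\xi_e$, and $Y=\sum_e\xi_e^2$. By Fact~\ref{fact:parts}(a), the ratio $\ell=q_F/\mu_F$ equals $\prod_e(1+\xi_e)$. The same fact gives $\E[q_{h_e}q_{h_{e'}}]=\mu_h^2$ for $e\ne e'$. Hence $\E[X]=0$ and $\E[X^2]=\E[Y]$.

Let $\varphi(z)=\max\{2-z,0\}^2$, so that $\psi(z)=\varphi(z)-1+2(z-1)$. We claim that
\[
\varphi(\ell)\le(1-X)^2+16Y.
\]
If some $\xi_e<-1/2$, then $\varphi(\ell)\le4\le16Y$. Otherwise $\ln(1+\xi_e)\ge\xi_e-\xi_e^2$ for all $e$, so $\ell\ge1+X-Y$. Since $\varphi$ is non-increasing, and is $4$-Lipschitz on $[0,\infty)$,
\[
\varphi(\ell)\le\varphi(\ell+Y)+4Y\le\varphi(1+X)+4Y\le(1-X)^2+4Y.
\]
This proves the claim. As $\E[\ell]=1$, we get $\E[\psi(\ell)]=\E[\varphi(\ell)]-1\le17\,\E[Y]$. The lemma follows from $1-\mu_h\ge1/2$.\qed

\subsection{Proof of Lemma~\ref{lem:item}}

Write $y=y_1\wedge\dots\wedge y_m$ and $C=\E[\cost]$. Then
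\[
q_h-\mu_h=\nu(q_g-\mu)+q_g(q_y-\nu).
\]
By~\eqref{eq:psi} and $\nu\le\kappa$, the first summand has second moment at most $\mu\nu\kappa C$.

Let $d$ be the number of expensive $y_i$, so that $\E[2^{-d}]=\kappa$. Let $\mathcal T$ be the event that the investment in some $y_i$ reaches $1$, and let $\mathcal X$ be the event that an expensive $y_i$ is revealed. Then $\Pr[\mathcal T]\le C$ and $\Pr[\mathcal X]\le\mu\nu\kappa C$. Outside $\mathcal T$ we have $q_y=\nu$, and outside $\mathcal X$ we have $q_y\le2^{-d}$. Therefore
\[
q_g^2(q_y-\nu)^2\le\one_{\mathcal X}+\one_{\mathcal T}\,q_g\,(q_y2^{-d}+\nu^2).
\]
Nothing about the $y_i$ is observed before $\mathcal T$ occurs, so the pair $(\one_{\mathcal T},g)$ is independent of their values and costs. Using Fact~\ref{fact:parts}(a),
\[
\E[\one_{\mathcal T}\,q_gq_y2^{-d}]=\E[\one_{\mathcal T}\,g\,y\,2^{-d}]=\nu\kappa\,\E[\one_{\mathcal T}\,g]=\nu\kappa\,\E[\one_{\mathcal T}\,q_g].
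\]
By~\eqref{eq:psi}, $\E[\one_{\mathcal T}\,q_g]\le3\mu C$. So the second summand has second moment at most $7\mu\nu\kappa C$. The lemma follows from $(a+b)^2\le2a^2+2b^2$.\qed

\section{A Polynomial Separation: Proof of Theorem~\ref{thm:main-informal}}\label{sec:main}

\begin{theorem}[Formal version of Theorem~\ref{thm:main-informal}]\label{thm:main}
For every $\delta\in(0,1)$ there is an $\alpha>0$ such that, for all sufficiently large $n$, there are a balanced function $f:\zo^n\to\zo$ and a cost distribution with the following property. For every $\gamma>0$, every online strategy with error $1/2-\gamma$ satisfies
\[
\E[\cost]\ge\gamma\cdot\max\{n^\alpha,\ \TInf[f]^{1-\delta}\}\cdot\E_c[\optavg_0(f,c)].
\]
\end{theorem}

\subsection{Secure Gadgets}

It is convenient to let each variable be a \emph{word}, that is, an infinite sequence of bits. Only logarithmically many of these bits will matter in the end. Let $\unif$ be the uniform distribution on words. All sets and strategies are assumed to be measurable.

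\begin{definition}[Gadget]\label{def:gadget}
A \emph{gadget} $U$ is an instance whose variables are $|U|$ words and whose output $U(x)$ is a uniformly distributed word. We require that, for every $m\ge1$, the first $m$ output bits depend only on the first $m+\lfloor\log|U|\rfloor$ bits of each input word.

Let $x^{(i)}$ be $x$ with word $i$ resampled. The \emph{influence} $\infl(U)$ is the least number $I$ such that, for every set $E$ of words,
\[
\sum_i\Pr\big[U(x)\in E\text{ and }U(x)\ne U(x^{(i)})\big]\le I\cdot\unif(E).
\]
\end{definition}

The \emph{separation} of a random word $W$ is the least $s\in[0,1]$ such that $\Pr[W\in E]\ge(1-s)\unif(E)$ for all $E$. Thus $W$ can be sampled by first tossing a coin that declares it \emph{fresh} with probability $1-s$, where a fresh word is uniform. Separation is a convex function of the distribution. The separation of the bitwise XOR of two independent words is at most the product of their separations, because the XOR is uniform if either word is fresh.

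\begin{definition}[Secure gadget]
Given an online strategy, let $s_U$ be the separation of $U(x)$ conditioned on $\view$. The gadget $U$ is \emph{secure} if $\E[s_U]\le\E[\cost]$ for every online strategy.
\end{definition}

A single word of cost $1$ is secure, and its size, influence, and offline cost are all $1$. Suppose that a secure gadget $U$, scaled by $\lambda$, is an independent part of a larger instance. Then Fact~\ref{fact:parts} gives
\begin{equation}\label{eq:part}
\lambda\,\E[s_U]\le\E[\text{investment in that part}].
\end{equation}

Fix $\delta\in(0,1)$. For a constant $A$ chosen below, an \emph{$(r,a)$-gadget} is a secure gadget $U$ with
\[
\off(U)\le1/r,\qquad|U|\le a\max\{1,r\}^A,\qquad\infl(U)\le a\max\{1,r\}^{1+\delta}.
\]

\begin{proposition}[Gap amplification]\label{prop:amplify}
There are constants $\Gamma,A\ge2$, depending only on $\delta$, such that the following holds for all $R,a\ge1$. If an $(r,a)$-gadget exists for every $r\in(0,R]$, then a $(\Gamma R,a)$-gadget exists.
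\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Proposition~\ref{prop:amplify}]
A single word is an $(r,1)$-gadget for every $r\le1$, so a $(\Gamma,1)$-gadget exists. With $a=\Gamma^A$, this is an $(r,a)$-gadget for every $r\le\Gamma$. By induction on $\lceil\log_\Gamma r\rceil$, an $(r,a)$-gadget exists for every $r>0$.

Take an $(R,a)$-gadget $U$ with $R=n^{1/(A+1)}$, and let $B=1+\lfloor\log|U|\rfloor=O(\log R)$. Let $f$ be the first output bit of $U$, as a function of the first $B$ bits of each word. Give each bit the cost of its word. For large $n$ there are at most $n$ such bits, and we pad with dummy variables. The function $f$ is balanced.

An offline strategy for $f$ can simulate one for $U$ by reading $B$ bits of each requested word and choosing the remaining bits at random. So $\off(f)\le B/R$. The probability that resampling a set of bits changes $f$ is twice the expected variance of $f$ given the other bits, which is monotone in the set. So each bit's influence is at most twice the probability that resampling its word changes $f$. This gives $\TInf[f]\le2B\,\infl(U)\le2aBR^{1+\delta}$.

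An online strategy for $f$ can be simulated on $U$ at no extra cost, by investing in each word the largest investment in any of its bits. Given the view of the simulation, any answer is wrong with probability at least $(1-s_U)/2$. Error $1/2-\gamma$ therefore forces
\[
\E[\cost]\ge\E[s_U]\ge2\gamma\ge2\gamma\cdot\frac RB\cdot\off(f).
\]
For large $n$, we have both $R/B\ge n^{1/(A+2)}$ and $R/B\ge2aBR^{1-\delta^2}\ge\TInf[f]^{1-\delta}$.
\end{proof}

The rest of this section proves Proposition~\ref{prop:amplify}.

\subsection{The Tribes Gate}

Let $w\ge2$, and let $p=2^{-h}$ for an integer $h\ge1$. A word \emph{passes} if its first $h$ bits are zero, and its \emph{tail} consists of the remaining bits.

\begin{definition}[Gate]
For gadgets $U_1,\dots,U_w$, the gadget $\Gate_p(U_1,\dots,U_w)$ has $p^{-w-1}$ rows and $w$ columns. Each entry of column $i$ is a copy of $U_i$ scaled by $p^w$. There is also one unscaled \emph{backup} copy of $U_1$, which we count as part of column $1$. A row is \emph{live} if all its $w$ outputs pass. The output of the gate is the XOR of the $w$ tails in the first live row. If no row is live, it is the output of the backup.
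\end{definition}

This output is uniform. The gate uses $h$ extra bits of each entry and has size at least $2^h\max_i|U_i|$, so it satisfies Definition~\ref{def:gadget}.

\begin{lemma}\label{lem:gate}
Let $G=\Gate_p(U_1,\dots,U_w)$.
\begin{enumerate}
\item[(a)] $|G|\le2p^{-w-1}\sum_j|U_j|$ and $\infl(G)\le3\sum_j\infl(U_j)$.
\item[(b)] For each $i\in[w]$ there is a way to evaluate $G$, called \emph{leading with column $i$}, with two properties. The decision to evaluate a copy is independent of that copy. The scale factors of the copies evaluated in column $j$ have expected sum at most $\one\{j=i\}+2p$. In particular, $\off(G)\le\off(U_i)+2p\sum_j\off(U_j)$.
\item[(c)] If $U_1,\dots,U_w$ are secure, then so is $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The size bound is immediate. For the influence, resample a word of the entry in row $r$ and column $j$, changing that entry's output from $W$ to $W'$. The output of $G$ can change only if
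\begin{enumerate}
\item[(i)] no earlier row is live, and the other $w-1$ outputs in row $r$ pass; and
\item[(ii)] $W\ne W'$, and at least one of $W,W'$ passes.
\end{enumerate}
These events are independent. Given both of them, the old output of $G$ is uniform: if $W$ passes, it is masked by another tail in row $r$, and otherwise it is determined by the later rows and the backup. The pair $(W,W')$ is exchangeable, so the probabilities of (ii), summed over the words of the entry, total at most $2p\,\infl(U_j)$. The rows of column $j$ thus contribute at most
\[
\sum_{r\ge1}(1-p^w)^{r-1}p^{w-1}\cdot2p\,\infl(U_j)=2\,\infl(U_j).
\]
The backup contributes at most $\infl(U_1)$.

(b) Process the rows in order, stopping at the first live one. In each row, evaluate column $i$, and evaluate the other columns only if it passes. The expected number of rows processed is at most $p^{-w}$. The backup is needed with probability $(1-p^w)^{p^{-w-1}}\le e^{-1/p}\le p$.

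(c) Given $\view$, the outputs of the copies are independent. Let $s_0$ be the conditional separation of the backup. For entry $(r,j)$, let $s_{r,j}$ be its conditional separation and $q_{r,j}$ its conditional probability of passing. Sample all the outputs using freshness coins, and condition on the coins and on which entries pass. The output of $G$ is then uniform, unless the backup is not fresh or some live row has no fresh entry. Given $\view$, row $r$ is live with no fresh entry with probability
\[
\prod_j\big(q_{r,j}-p(1-s_{r,j})\big)\le\prod_jq_{r,j}-p^w\prod_j(1-s_{r,j})\le\prod_jq_{r,j}-p^w+p^w\sum_js_{r,j}.
\]
The first step uses $\prod_j(a_j+b_j)\ge\prod_ja_j+\prod_jb_j$ for non-negative numbers. Now $\E[\prod_jq_{r,j}]=\Pr[\text{row $r$ is live}]=p^w$. By a union bound and~\eqref{eq:part},
\[
\E[s_G]\le\E[s_0]+p^w\sum_{r,j}\E[s_{r,j}]\le\E[\cost].\qedhere
\]
\end{proof}

\subsection{Making One Discount Matter}

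From now on, assume the hypothesis of Proposition~\ref{prop:amplify}, and let $G_r$ be an $(r,a)$-gadget for each $r\in(0,R]$. \emph{All constants hidden in $O(\cdot)$ depend only on $\delta$.} We take $k\ge16$ to be a power of two that is sufficiently large in terms of $\delta$. We then take $A\ge14+3\log k$ to be sufficiently large in terms of $\delta$ and $k$. Set
\[
\eta=\delta/10,\qquad S=kR,
\]
and let $K=2^D$ be the power of two in $[RS^\eta,2RS^\eta)$. Note that $2\le K\le S^2$ and
\begin{equation}\label{eq:K}
K^{1+\eta}\log^2S=O(RS^{4\eta})=O(k^{\delta/2}R^{1+\delta}).
\end{equation}

We will give some words a \emph{color} in $[K]$. \emph{Discounting} a word multiplies its cost by $S^{-4}$. We write $\off_\sigma(U)$ for the offline cost of $U$ when all words of color $\sigma$ are discounted.

\begin{lemma}\label{lem:code}
There is a secure gadget $V$ with deterministic costs, and a coloring of all its words that uses every color, such that:
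\begin{enumerate}
\item[(a)] $|V|\le S^{O(1)}$, and every cost is at least $S^{-O(1)}$;
\item[(b)] $\infl(V)=O(K^{1+\eta})$;
\item[(c)] $\off(V)\le2S^2$, and $\off_\sigma(V)\le3S^{-2}$ for every $\sigma\in[K]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\zeta=\eta/2$, so that $(1-\zeta)(1+\eta)>1$. Choose $w=O(1)$ so large that $d=w^{1-\zeta}/2$ satisfies $d\ge2$ and $3w\le d^{1+\eta}$. Let $t=\lceil\log_dK\rceil$, so that $2^t\le2K$. A Hamming ball of radius $\zeta t$ in $[w]^t$ has at most $2^tw^{\zeta t}$ points. Since $w^t/(2^tw^{\zeta t})=d^t\ge K$, we can greedily choose $K$ strings at pairwise distance more than $\zeta t$. We identify these strings with the colors.

Let $p$ be the largest power of $1/2$ with $2p\le(2wS^{2/t})^{-2/\zeta}$. Start from a single word of cost $1$, and apply the map $U\mapsto\Gate_p(U,\dots,U)$, with $w$ columns, $t$ times. Call the result $V$. By Lemma~\ref{lem:gate}, $V$ is secure and $\infl(V)\le(3w)^t\le(dK)^{1+\eta}$. Its size is at most $(2wp^{-w-1})^t$, and its costs are at least $p^{wt}$. Since $t=O(\log S)$ and $p^{-t}\le S^{O(1)}$, this proves (a) and (b).

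Each word has a string $\tau\in[w]^t$ that records its column in each layer. Color the word by a chosen string nearest to $\tau$. Given a color $\sigma$, lead with column $\sigma_i$ in every gate of layer $i$. By Lemma~\ref{lem:gate}(b), the expected undiscounted spending on words with string $\tau$ is at most
\[
\prod_{i=1}^t\big(\one\{\tau_i=\sigma_i\}+2p\big).
\]
Summing over all $\tau$ gives $(1+2pw)^t\le2^t\le2S^2$. A word whose color is not $\sigma$ has a string at distance more than $\zeta t/2$ from $\sigma$. The spending on all such words is therefore at most $(2w)^t(2p)^{\zeta t/2}\le S^{-2}$. Hence $\off_\sigma(V)\le2S^2\cdot S^{-4}+S^{-2}$.
\end{proof}

Without a discount, $V$ is expensive even for an offline strategy. The next lemma repairs this.

\begin{lemma}\label{lem:discount}
There is a secure gadget $Z$, and a coloring of some of its words that uses every color, such that:
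\begin{enumerate}
\item[(a)] there are at most $S^{O(\log k)}$ colored words, each with a deterministic cost of at least $S^{-O(\log k)}$, and at most $a(R^A+S^{O(\log k)})$ uncolored words;
\item[(b)] $\infl(Z)=O(ak^{\delta/2}R^{1+\delta})$;
\item[(c)] $\off(Z)\le4/R$, and $\off_\sigma(Z)\le10/(kR)$ for every $\sigma\in[K]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $b_j=2^{2^j}$ and $p_j=1/(kb_j^2)$. Let $J$ be least with $b_J\ge S^3$, so that $b_J\le S^6$ and $2^J\le6\log S$. Define
\[
Z_J=V,\qquad Z_j=\Gate_{p_j}\big(G_{R/b_j},\,Z_{j+1}\big)\quad(0\le j<J),\qquad Z=Z_0.
\]
The copies of $V$ keep their colors, and all other words are uncolored. By Lemma~\ref{lem:gate}(c), $Z$ is secure.

(a) The number of copies of $G_{R/b_j}$, or of $Z_{j+1}$, in layer $j$ is at most
\[
\prod_{i\le j}2p_i^{-3}\le(2k^3)^{j+1}b_j^{12}\le b_j^{13+3\log k}.
\]
Each copy of $V$ is scaled by at least $\prod_{j<J}p_j^2\ge S^{-O(\log k)}$. This gives the claims about colored words. The number of uncolored words is at most
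\[
\sum_{j<J}b_j^{13+3\log k}\cdot a\big(1+(R/b_j)^A\big)\le a\big(S^{O(\log k)}+R^A\big),
\]
using $A\ge14+3\log k$ and $\sum_j1/b_j\le1$.

(b) By Lemma~\ref{lem:gate}(a) and $3^J=O(\log^2S)$,
\[
\infl(Z)\le\sum_{j<J}3^{j+1}a\big(1+(R/b_j)^{1+\delta}\big)+3^J\infl(V)=O\big(aR^{1+\delta}+aK^{1+\eta}\log^2S\big).
\]
Now apply~\eqref{eq:K}.

(c) Let $X_j=R\,\off(Z_j)$. Leading with the first column gives $X_j\le b_j+2p_j(b_j+X_{j+1})$. Since $X_J\le2b_J$ and $b_{j+1}=b_j^2$, downward induction gives $X_j\le b_j+6/k\le2b_j$ for $j<J$. So $X_0\le4$.

Let $Y_j=R\,\off_\sigma(Z_j)$. Leading with the second column gives $Y_j\le(1+2p_j)Y_{j+1}+2/(kb_j)$. Since $Y_J\le3/k$ and $\prod_j(1+2p_j)\le2$, we get $Y_0\le2(3/k+2/k)=10/k$.
\end{proof}

\subsection{Letting the Input Decide the Price}

We now hide the discount behind a tree of pointers. The resulting gadget is secure. Nevertheless, an offline strategy can recognize, at very low cost, an event of probability about $1/k$ on which the gadget is $\Omega(k)$ times cheaper than our general bound for it.

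\begin{lemma}\label{lem:pointer}
There is a secure gadget $Q$ with $|Q|\le a(3R^A+S^{O(\log k)})$ and $\infl(Q)=O(ak^{\delta/2}R^{1+\delta})$ that has the following two-stage offline strategy.
\begin{enumerate}
\item[(a)] A \emph{test}, of expected cost at most $20/(k^2R)$, accepts with probability at least $1/(2k)$.
\item[(b)] Conditioned on everything the test has examined, the output of $Q$ is uniform, and its evaluation can be \emph{completed} at expected cost at most $10/R$. If the test accepted, this cost is at most $42/(kR)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We construct a gadget $Q'$ with $\E[s_{Q'}]\le2\,\E[\cost]$ and half the stated offline costs. Scaling it by $2$ gives $Q$.

\paragraph{The tree.}
Let $L\ge D$ be the least integer such that every colored word of $Z$ has discounted cost at least $2^{-L}$. By Lemma~\ref{lem:discount}(a), $L=O(\log k\log S)=O(\log^2S)$. As $S\ge k$ and $k$ is large, $L\le S^\eta\le K/R$.

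Build a tree of depth $L$ as follows. A node at depth $j-1$ has two \emph{pointers} if $j\le D$, and one pointer if $j>D$. These pointers are at \emph{level} $j$, and each has two children of its own at depth $j$. With $P_j=2^{\min\{j,D\}}$, there are $m_j=2^{j-1}P_j$ pointers at level $j$, and there are $2^LK$ leaves. Set
\[
r_j=Rj^22^{-j-1}\quad(j\le D),\qquad r_j=1\quad(j>D).
\]
Then $r_j\le0.9^jR$ for $j\le D$, and
\begin{equation}\label{eq:Lambda}
\Lambda:=\sum_{j=1}^L\frac1{r_jP_j}\le\sum_{j\ge1}\frac2{Rj^2}+\frac LK\le\frac5R.
\end{equation}
Each pointer at level $j$ has its own copy of $G_{r_j}$, scaled by $1/(km_j)$. The first output bit of that copy \emph{selects} one of the pointer's two children. A node is \emph{reachable} from an ancestor if every pointer on the path between them selects the child on that path. When no ancestor is named, we mean the root. A pointer is reachable if its node is.

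The \emph{color} of a leaf records which of the two pointers its path uses at each of the first $D$ levels. We identify these $2^D$ possibilities with $[K]$. Exactly one leaf of each color is reachable. Each leaf of color $\sigma$ holds its own copy of all the words of $Z$ that have color $\sigma$. Independently for each leaf, all its words are discounted with probability $1/(kK)$, and otherwise they keep their costs from $Z$.

We add one copy of the uncolored words of $Z$. Together with the reachable leaves, they form an input to $Z$, which we call the \emph{selected input}. We also add a copy $H$ of $G_R$, scaled by $1/k$. The output of $Q'$ is the XOR of $H$ with the value of $Z$ on the selected input. It is uniform, and $Q'$ is at least as large as $Z$, $H$, and each pointer gadget, so $Q'$ satisfies Definition~\ref{def:gadget}.

Let $N$ be the number of reachable discounted leaves. It is binomial with parameters $K$ and $1/(kK)$. Hence $\E[N]=1/k$ and $\Pr[N\ge1]\ge1-e^{-1/k}\ge1/(2k)$.

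\paragraph{Size and influence.}
Since $m_j\le4^j$ and $A\ge20$, the number of words in the pointers is at most
\[
a\sum_{j\le L}4^j+aR^A\sum_{j\ge1}\big(4\cdot0.9^A\big)^j\le a\big(S^{O(\log k)}+R^A\big).
\]
The leaves hold $2^L$ copies of each colored word, which is $S^{O(\log k)}$ words in all. Adding $H$ and the uncolored words gives the size bound.

The output is the XOR of two independent uniform words. Resampling a variable affects only one of them, so the event that the output changes is independent of the old output. Words in unreachable leaves and pointers have no effect. A pointer at level $j$ is reachable with probability $2^{-(j-1)}$, independently of its own words. Hence
\begin{align*}
\infl(Q')&\le\infl(G_R)+\infl(Z)+\sum_{j\le L}P_j\,\infl(G_{r_j})\\
&\le aR^{1+\delta}+\infl(Z)+aLK+aR^{1+\delta}\sum_{j\ge1}j^42^{-\delta j}.
\end{align*}
By Lemma~\ref{lem:discount}(b) and~\eqref{eq:K}, this is $O(ak^{\delta/2}R^{1+\delta})$.

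\paragraph{The offline test.}
Call a node \emph{good} if some discounted leaf is reachable from it. The test determines the good nodes from the bottom up. The good leaves are known from the costs. A pointer is evaluated only if at least one of its two children is good, an event that is independent of the pointer's own gadget. The test accepts if the root is good, that is, if $N\ge1$.

Exactly $K/P_j$ leaves are reachable from a node at depth $j$, so such a node is good with probability at most $1/(kP_j)$. By~\eqref{eq:Lambda}, the expected cost of the test is at most
\[
\sum_jm_j\cdot\frac2{kP_j}\cdot\frac1{km_jr_j}=\frac{2\Lambda}{k^2}\le\frac{10}{k^2R}.
\]

\paragraph{Completing the evaluation.}
Condition on the set of discounted leaves and on the values and costs of all evaluated pointer gadgets. Everything else still has its original distribution. In particular, the output is uniform.

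Evaluate $H$, and then evaluate the remaining reachable pointers from the top down. Exactly $P_j$ pointers at level $j$ are reachable, and the levels above determine which ones they are. Since $P_j\le2^j$, the expected cost is at most
\[
\frac1{kR}+\sum_j\frac{P_j}{km_jr_j}\le\frac1{kR}+\frac{2\Lambda}k\le\frac{11}{kR}.
\]
Finally, evaluate $Z$ on the selected input. Discounts only lower the cost, so by Lemma~\ref{lem:discount}(c) this costs at most $4/R$ in expectation. If the test accepted, some color is discounted, and it costs at most $10/(kR)$. The two totals are at most $5/R$ and $21/(kR)$.

\paragraph{Security.}
Fix an online strategy. Let $\mathcal F$ consist of the set of discounted leaves and the values and costs of all pointer gadgets. Let $s^*$ be the separation of $Z$ on the selected input, conditioned on both $\view$ and $\mathcal F$. The XOR bound and convexity give $s_{Q'}\le s_H\cdot\E[s^*\mid\view]$. Therefore
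\begin{equation}\label{eq:split}
\E[s_{Q'}]\le\E[s_Hs^*]\le\E\big[s^*\,\one\{N=0\}\big]+\E[s_HN].
\end{equation}
Given any outcome of $\mathcal F$ with $N=0$, the selected input is an undiscounted copy of $Z$, independent of all other parts. By~\eqref{eq:part}, the first term in~\eqref{eq:split} is at most $\E[\cost]$.

For the second term, call a leaf \emph{probed} if the investment in one of its words has reached that word's discounted cost. Probing a leaf costs at least $2^{-L}$. So the fraction $\phi$ of leaves that are probed is at most the total investment in the leaves.

By Fact~\ref{fact:parts}(a), the leaves and pointers are independent given $\view$, and an unprobed leaf is still discounted with probability $1/(kK)$. Let $s_e$ be the conditional separation of the gadget of pointer $e$. Given $\view$, this pointer selects each child with probability at least $(1-s_e)/2$. Summing over the $2^LK$ leaves $v$, we obtain
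\begin{align*}
(1-s_H)\,\E[N\mid\view]
&\ge\frac1k\cdot\frac1{2^LK}\sum_v(1-s_H)\,\one\{v\text{ is unprobed}\}\prod_{e\text{ above }v}(1-s_e)\\
&\ge\frac1k\Big(1-s_H-\phi-\sum_{j=1}^L\frac1{m_j}\sum_{e\text{ at level }j}s_e\Big).
\end{align*}
The last step uses $\prod_i(1-z_i)\ge1-\sum_iz_i$ for $z_i\in[0,1]$, and the fact that each pointer at level $j$ lies above a $1/m_j$ fraction of the leaves. Taking expectations and using $\E[N]=1/k$,
\[
\E[s_HN]\le\frac{\E[s_H]}k+\frac{\E[\phi]}k+\sum_{j=1}^L\ \sum_{e\text{ at level }j}\frac{\E[s_e]}{km_j}.
\]
By~\eqref{eq:part} and the bound on $\phi$, the three terms are at most the expected investments in $H$, in the leaves, and in the pointers, respectively. So the second term in~\eqref{eq:split} is also at most $\E[\cost]$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:amplify}}

Set $w=2k\log k$, $p=k^{-3}$, and $\Gamma=k/(60\log k)$, which is at least $2$ for large $k$. Let $G=\Gate_p(Q,\dots,Q)$, with $w$ columns. By Lemmas~\ref{lem:gate} and~\ref{lem:pointer}, $G$ is secure. We check the other three requirements of a $(\Gamma R,a)$-gadget.

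\paragraph{Offline cost.}
Process the rows in order, stopping at the first live one. In each row, test all $w$ entries. Complete the first accepted entry, or the first entry if none was accepted. If its output passes, complete all the other entries.

No entry is accepted with probability at most $(1-1/(2k))^w\le1/k$. Given the tests, the chosen entry passes with probability $p$, independently of the other entries. Also, $pw\le1/k$. So before scaling by $p^w$, the expected cost of a row is at most
\[
w\cdot\frac{20}{k^2R}+\frac{42}{kR}+\frac1k\cdot\frac{10}R+pw\cdot\frac{10}R\le\frac{40\log k+62}{kR}.
\]
At most $p^{-w}$ rows are processed in expectation. The backup is needed with probability at most $p$, and adds at most $1/(kR)$. Hence
\[
\off(G)\le\frac{40\log k+63}{kR}\le\frac{60\log k}{kR}=\frac1{\Gamma R}.
\]

\paragraph{Influence.}
We have $\infl(G)\le3w\,\infl(Q)=O(k^{1+\delta/2}\log k)\cdot aR^{1+\delta}$. The hidden constant depends only on $\delta$, so this is at most $a(\Gamma R)^{1+\delta}$ once $k$ is large enough. We now fix $k$.

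\paragraph{Size.}
For some $C=C(\delta)$, we have $|G|\le2wp^{-w-1}\cdot a\big(3R^A+(kR)^{C\log k}\big)$. If $A\ge C\log k$, this is at most $C'aR^A$, where $C'$ depends on $\delta$ and $k$ but not on $A$, $a$, or $R$. Choosing $A$ so that also $\Gamma^A\ge C'$ gives $|G|\le a(\Gamma R)^A$.\qed

\section{A Sublinear Ratio for Every Function}\label{sec:upper}

Let $\bias(f)=\min\{\Pr[f=0],\Pr[f=1]\}$. We use the following result, restated in terms of $\bias(f)$. (The $\pm1$-valued version of $f$ has variance at least $2\,\bias(f)$.)

\begin{lemma}[{\cite[Theorem 2]{BSW}}]\label{lem:bsw}
Suppose that a randomized decision tree computes $f:\zo^n\to\zo$ without error. On a uniformly random input, it reads some fixed variable with probability at least $\sqrt{\bias(f)/n}$. If $f$ is monotone, it reads some fixed variable with probability at least $(\bias(f)^2/n)^{1/3}$.
\end{lemma}

\begin{theorem}[Formal version of Theorem~\ref{thm:upper-informal}]\label{thm:upper}
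For every $f:\zo^n\to\zo$ and all $\eps,\beta>0$, there is an online strategy with increments $\beta$ and error $\eps$ whose expected cost, on every cost vector, is at most
\[
\sqrt{n/\eps}\cdot(\optavg_0+\beta n).
\]
If $f$ is monotone, $\sqrt{n/\eps}$ can be replaced by $(n/\eps^2)^{1/3}$.
\end{theorem}

\begin{proof}
Let $\Delta=\sqrt{\eps/n}$, or $\Delta=(\eps^2/n)^{1/3}$ in the monotone case. Let $\pi$ be the restriction given by the revealed bits, and suppose that $\bias(f_\pi)>\eps$. By Lemma~\ref{lem:bsw} and the minimax theorem, there is a distribution $\lambda_\pi$ on the unrevealed variables with the following property: every decision tree computing $f_\pi$ reads $x_i$ with probability at least $\Delta$, over a uniform input and an independent $i\sim\lambda_\pi$.

While $\bias(f_\pi)>\eps$, the strategy draws $i\sim\lambda_\pi$ and invests $\beta$ in $x_i$. It then outputs the more likely value of $f_\pi$, so it has error $\eps$.

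Let $T$ be an optimal zero-error tree for the true costs. At each step, $x$ is uniform subject to $\pi$, and the restriction of $T$ computes $f_\pi$. So with conditional probability at least $\Delta$, the increment goes to a variable that $T$ reads on $x$. The investment in each $x_i$ never exceeds $c_i+\beta$. The increments of this kind therefore total at most the cost of $T$ on $x$ plus $\beta n$. Taking expectations gives $\Delta\cdot\E[\cost]\le\optavg_0+\beta n$.
\end{proof}

\end{document}
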